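\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator*{\avg}{avg}

\title{Sharp Bounds for Rational Distances\\ with Rational Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schwartz, Solymosi and de Zeeuw proved that $n$ points in the plane span at most $n^{1+6/\sqrt{\log n}}$ unit segments whose angle with the $x$-axis is a rational multiple of $\pi$. We prove that the maximum is $(\gamma+o(1))n\log n$ for a constant $\gamma>0$. For segments of rational length and rational angle the maximum has order $n\log n$ when no three points are collinear, and order $n^{1+\alpha}$ when at most $n^\alpha$ points are collinear, for every fixed $0<\alpha\le1$. The proof follows a truncated entropy up a tower of cyclotomic fields, using the weak polynomial Freiman--Ruzsa theorem to show that almost nothing is lost at each prime. It also shows that the roots of unity form a Sidon set in the sense of harmonic analysis.
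\end{abstract}

\section{Introduction}

How many pairs among $n$ points in the plane can be at distance one? Erd\H os \cite{Erdos} raised this question in 1946 and expected the answer to be $n^{1+o(1)}$. In 2026 OpenAI found a counterexample (see \cite{Remarks}), and Sawin \cite{Sawin} showed that $n^{1.014}$ is exceeded for infinitely many $n$. The upper bound $O(n^{4/3})$ of Spencer, Szemer\'edi and Trotter \cite{SST} has recently been lowered by a small power of $n$ \cite{OpenAI}. For most norms, on the other hand, the answer has order $n\log n$, as Alon, Buci\'c and Sauermann \cite{ABS} proved by sharpening a theorem of Matou\v sek \cite{Matousek}.

Schwartz, Solymosi and de Zeeuw \cite{SSZ} counted only the pairs with \emph{rational angle}, that is, those whose direction is a root of unity. By combining Mann's theorem \cite{Mann} with a count of paths, they bounded the number of such unit distances by $n^{1+6/\sqrt{\log n}}$. They obtained the same bound for rational distances when no three points are collinear. With at most $n^\alpha$ collinear points they obtained $n^{1+\alpha+6/\sqrt{\log n}}$ for $\alpha<1/2$ and $O(n^{1+\alpha})$ for $\alpha\ge1/2$. Schwartz \cite{Schwartz} later proved a bound $n^{1+\varepsilon}$ for unit vectors in a multiplicative group of small rank. As far as we know the bounds of \cite{SSZ} have not been improved; the first of them is quoted in \cite{CS}. The lower bounds in \cite{SSZ} have order $n\log n$, by a construction of Erd\H os and Purdy \cite{EP}, and order $n^{1+\alpha}$.

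We will show that these lower bounds have the correct order in every case. The bounds of order $n\log n$ come from a single inequality, which requires no hypothesis on the point set.

Section~\ref{sec:main} contains the statements and a sketch of the argument. Section~\ref{sec:tools} collects facts about roots of unity and entropy, and Section~\ref{sec:prime} proves the key inequality for one prime. The upper bounds are deduced in Section~\ref{sec:upper}, and the constructions are in Section~\ref{sec:lower}.

\section{Main Results and Proof Sketch}\label{sec:main}

We identify the plane with $\mathbb C$. Logarithms are natural, and $c,C$ are positive absolute constants that may change from line to line. Let $u_\Q(n)$ be the largest number of pairs, among $n$ points, whose difference is a root of unity.

\begin{theorem}\label{thm:unit}
There is a constant $\gamma\ge1/\log 3$ such that $u_\Q(n)\le\gamma n\log n$ for all $n$, and $u_\Q(n)=(\gamma+o(1))n\log n$.
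\end{theorem}

Here is the idea. Let $X$ be a uniformly random point of the set, so that its entropy is $\log n$. If the directions were linearly independent over $\Q$, the entropies of $X$ along them would add up to at most $\log n$. This is Han's inequality \cite{Han}, and reducing to independent directions is the strategy of \cite{ABS}. But the $p$th roots of unity satisfy one relation, and discarding one of them costs a factor $p/(p-1)$. The product of these factors over the primes diverges.

The loss at $p$ is real only if $X$ is spread out so widely, with entropy of order $\log p$ per dimension, that it is almost invariant under the relevant translations. We therefore cap the entropy per dimension, and let the cap grow by a factor $p/(p-1)$ at the prime $p$. The part of $X$ at the cap is paid for by this growth, and we show that the part below the cap loses only a factor $1+O(1/(p\log p))$. These factors have a finite product. By Mertens' theorem the cap stays below a small multiple of $\log p$, which is just what the argument needs.

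Lengths play no role in this. A \emph{cluster} of a finite set $A\subset\mathbb C$ is a set $A\cap(x+\Q\zeta)$ with at least two points, where $\zeta$ is a root of unity. Clusters are collinear, and each pair with rational distance and rational angle lies in exactly one cluster.

\begin{theorem}\label{thm:cluster}
The sizes of the clusters of any set of $n$ points add up to at most $Cn\log n$.
\end{theorem}

Let $r(n,\ell)$ be the largest number of pairs with rational distance and rational angle among $n$ points, at most $\ell$ of which lie on any line.

\begin{theorem}\label{thm:rat}
Let $2\le\ell\le n$ be integers and put $t=\log n/\log\ell$. Then
\[
c\,n\ell t\le r(n,\ell)\le C\,n\ell t\,\min\{\log\ell,\ \log\log(t+16)\}.
\]
In particular $r(n,2)$ has order $n\log n$, and $r(n,\lfloor n^\alpha\rfloor)$ has order $n^{1+\alpha}$ for each fixed $0<\alpha\le1$.
\end{theorem}

One might hope that $r(n,\ell)$ always has order $n\ell t$. This is false, and the factor $\log\log t$ is nearly best possible.

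\begin{theorem}\label{thm:extra}
There is a sequence of pairs $(n,\ell)$ along which $t\to\infty$ and
$r(n,\ell)\ge c\,n\ell t\log\log t/\log\log\log t$.
\end{theorem}

We do not determine $\gamma$, nor the exact order of $r(n,\ell)$ when $\ell$ and $t$ are both unbounded. In that range the two bounds of Theorem~\ref{thm:rat} differ by a factor $O(\log\log\log n)$.

Ramsey and Graham \cite{RG} raised the question whether the roots of unity form a Sidon set in the discrete group $\mathbb C$. By a theorem of Pisier \cite{Pisier}, this is equivalent to the following statement.

\begin{corollary}\label{cor:sidon}
Any $k$ roots of unity include at least $ck$ whose subset sums are all distinct.
\end{corollary}

\section{Roots of Unity and Entropy}\label{sec:tools}

Let $p_1<p_2<\cdots$ be the odd primes and $m_j=p_1\cdots p_j$. Write $\mu_m$ for the group of $m$th roots of unity, and put $\K_j=\Q(\mu_{m_j})$ and $\K_0=\Q$. A \emph{node of level $j$} is a $\Q$-subspace $\zeta\K_j$ of $\mathbb C$, with $\zeta$ a root of unity. Nodes of level $0$ are called \emph{directions}. The nodes of level $j-1$ inside a node of level $j$ are its \emph{children}. For a vector space $W$, the diagonal in a power of $W$ is denoted by $\Delta$.

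\begin{lemma}\label{lem:nodes}
\textup{(a)} A node of level $j\ge1$ has $p=p_j$ children. It is isomorphic to $W^p/\Delta$, where $W=\K_{j-1}$, in such a way that the children are the images of the $p$ summands. In particular any $p-1$ children are linearly independent.

\textup{(b)} Given finitely many directions, the nodes of level $j$ that contain them are linearly independent for all large $j$.
\end{lemma}

\begin{proof}
The roots of unity in $\K_j$ are the elements of $\mu_{2m_j}$. So the children of $\zeta\K_j$ are the spaces $\zeta\omega W$ with $\omega\in\mu_p$. The map $(w_\omega)\mapsto\zeta\sum\omega w_\omega$ is onto and vanishes on $\Delta$. Its kernel equals $\Delta$ because $[\K_j:W]=p-1$.

For (b), if $j$ is large then the directions are spanned by elements of $\mu_M$, for a multiple $M$ of $2m_j$ with the same prime factors as $2m_j$. The $M/2m_j$ nodes $\zeta\K_j$ with $\zeta\in\mu_M$ span $\Q(\mu_M)$, and their dimensions add up to $\phi(M)$.
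\end{proof}

From now on random variables take finitely many values, and vector spaces are finite-dimensional over $\Q$. We write $H$ for entropy, $I$ for mutual information, and $X/U$ for the image of $X$ modulo a subspace $U$. For $\tau\ge0$ define the \emph{truncated entropy}
\[
\Psi_\tau(X)=\min_U\big(H(X/U)+\tau\dim U\big).
\]
If $X$ lies in a coset of $F$ we may replace $U$ by $U\cap F$. So $\Psi_\tau(X)$ is unchanged by affine maps that are injective on the affine span of the values of $X$. We let $\Psi_\tau(X\mid Z)$ be the average of $\Psi_\tau$ over the conditional laws of $X$ given $Z$, and abbreviate
\[
\Psi_\tau(X;F)=\Psi_\tau(X\mid X/F).
\]
As a function of $\tau$, each of these is concave, piecewise linear and nondecreasing. It vanishes at $0$ and equals the corresponding entropy for large $\tau$.

\begin{lemma}\label{lem:psi}
\textup{(a)} $\Psi_\tau(X\mid Z,Z')\le\Psi_\tau(X\mid Z)$.

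\textup{(b)} If $F_1,\dots,F_k$ are linearly independent subspaces with sum $F$, then
\[
\Psi_\tau(X)\ge\Psi_\tau(X/F)+\sum_{i=1}^k\Psi_\tau(X;F_i).
\]
\end{lemma}

\begin{proof}
For (a), use the subspace that is optimal given $Z$. The case $k=1$ of (b) follows from
\[
H(X/U)\ge H\big(X/(U+F)\big)+H\big(X/(U\cap F)\mid X/F\big)
\]
and $\dim U=\dim((U+F)/F)+\dim(U\cap F)$. In general put $G_i=F_1+\dots+F_i$. The case $k=1$ and (a) give
\[
\Psi_\tau(X/G_{i-1})-\Psi_\tau(X/G_i)\ge\Psi_\tau(X/G_{i-1}\mid X/F_i)=\Psi_\tau(X;F_i),
\]
where the equality holds because $F_i\cap G_{i-1}=0$. Now sum over $i$.
\end{proof}

The \emph{Ruzsa distance} is $d(X,Y)=H(X'-Y')-\frac12H(X)-\frac12H(Y)$, where $X',Y'$ are independent copies of $X,Y$. It is symmetric, satisfies the triangle inequality, is at least $\frac12|H(X)-H(Y)|$, and does not increase under homomorphisms \cite[Section 1]{GMT}. Hence for every subspace $T$,
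\begin{equation}\label{eq:proj}
H(X/T)\le H(Y/T)+2d(X,Y).
\end{equation}
We quote two results. The first is a case of Proposition 1.2 of Green, Manners and Tao \cite{GMT}. The second is the weak polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite[Theorem 1.3]{GGMT}.

\begin{theorem}\label{thm:pfr}
\textup{(a)} For any random variable $X$ in $\mathbb Z^D$ there is a finite nonempty $S\subset\mathbb Z^D$ with $|S-S|\le4e^{12d(X,X)}|S|$ such that a uniform point $X_0$ of $S$ satisfies $d(X_0,X)\le6d(X,X)+\log2$.

\textup{(b)} If $S\subset\mathbb Z^D$ is finite and $|S+S|\le K|S|$, then some $S'\subset S$ with $|S'|\ge K^{-C}|S|$ has affine dimension at most $C\log K$.
\end{theorem}

\begin{corollary}\label{cor:pfr}
There is an absolute constant $C_0$ with $\Psi_1(X)\le C_0\,d(X,X)$ for all $X$.
\end{corollary}

\begin{proof}
Scale $X$ into $\mathbb Z^D$, take $S$ and $X_0$ from (a), and put $K=4e^{12d(X,X)}$. The Pl\"unnecke--Ruzsa inequality gives $|S+S|\le K^2|S|$. By (b), a coset of some subspace $T$ with $\dim T\le C\log K$ contains a set $S'\subset S$ with $|S'|\ge K^{-C}|S|$. Then $S$ meets at most $|S-S'|/|S'|\le K^{C+1}$ cosets of $T$. By \eqref{eq:proj} we get $\Psi_1(X)\le C_0(d(X,X)+1)$ for a suitable $C_0$. Apply this to a tuple of $k$ independent copies of $X$. By Lemma~\ref{lem:psi}(b) we obtain $k\Psi_1(X)\le C_0(k\,d(X,X)+1)$, and we let $k\to\infty$.
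\end{proof}

We need a version for dependent variables. Its proof is a variant of that of Tao's entropic Balog--Szemer\'edi--Gowers lemma \cite{Tao}. Put $C_1=2C_0+2$.

\begin{lemma}\label{lem:bsg}
Let $\xi,Z$ be functions of $Y$, and let $\xi',Z'$ be functions of $Y'$, with $\xi$ and $\xi'$ in the same vector space. Put
\[
\eta=2H(\xi-\xi'\mid Z,Z')-H(\xi\mid Z)-H(\xi'\mid Z')+3I(Y;Y').
\]
Then there is a subspace $T$, which is a function of $Y'$, such that
\[
H(\xi/T\mid Z,Y')+\E\dim T\le C_1\eta .
\]
\end{lemma}

\begin{proof}
Let $Y_1,Y_2$ be conditionally independent copies of $Y$ given $Y'$, with corresponding values $\xi_i,Z_i$. The difference $\xi_1-\xi_2$ is a function of $(\xi_1-\xi',\xi_2-\xi')$ and also of $(\xi_1,\xi_2)$. Submodularity of entropy therefore gives
\begin{align*}
H(\xi_1-\xi_2\mid Z_1,Z_2,Z')&\le2H(\xi-\xi'\mid Z,Z')-H(\xi'\mid Y_1,Y_2,Z')\\
&\le2H(\xi-\xi'\mid Z,Z')-H(\xi'\mid Z')+2I(Y;Y'),
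\end{align*}
where we used $I(Y_1,Y_2;Y')\le2I(Y;Y')$. Also $H(\xi\mid Z,Y')\ge H(\xi\mid Z)-I(Y;Y')$. Hence
\[
H(\xi_1-\xi_2\mid Z_1,Z_2,Y')-H(\xi\mid Z,Y')\le\eta.
\]
Let $\xi_{y,z}$ have the law of $\xi$ given $Y'=y$ and $Z=z$. The left side above is the average over $y$ of $\eta_y=\E[d(\xi_{y,Z_1},\xi_{y,Z_2})\mid Y'=y]$. For each $y$ choose $z$ with $\E[d(\xi_{y,Z},\xi_{y,z})\mid Y'=y]\le\eta_y$. The triangle inequality gives $d(\xi_{y,z},\xi_{y,z})\le2\eta_y$. So there is $T=T(y)$ with $H(\xi_{y,z}/T)+\dim T\le2C_0\eta_y$, and \eqref{eq:proj} finishes the proof.
\end{proof}

\section{Adding One Prime}\label{sec:prime}

We first show that, for nearly independent variables below the cap, little entropy can hide in a relation involving many of them.

Fix $\tau\ge1$, put $\sigma=\tau-1$, and fix an integer $L\ge4C_1\tau$. Let $Y=(Y_i)_{i\in J}$ take values in $\bigoplus_{i\in J}W_i$. Projections onto the coordinates in $S\subset J$ are denoted by a subscript $S$. Put
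\[
\delta_i=H(Y_i)-\Psi_\sigma(Y_i\mid Y_{J\setminus\{i\}})\ge0,\qquad
\delta_S=\sum_{i\in S}\delta_i,\qquad\delta=\delta_J .
\]
By Lemma~\ref{lem:psi}, both $H(Y_S\mid Y_{J\setminus S})$ and $\Psi_\sigma(Y_S)$ are at least $H(Y_S)-\delta_S$. So for every subspace $Q$ of $\bigoplus_{i\in S}W_i$,
\begin{equation}\label{eq:delta}
I(Y_S;Y_{J\setminus S})\le\delta_S,\qquad H(Y_S\mid Y_S/Q)\le\sigma\dim Q+\delta_S.
\end{equation}

\begin{lemma}\label{lem:relations}
Suppose $|J|\ge(L+1)2^L$. Let $R$ be a subspace of $\bigoplus W_i$, let $K_S$ be the kernel of $R\to R_S$, and put
\[
N=\avg_{i\in J}\dim K_i,\qquad h=\avg_{i\in J}H(Y_i\mid Y_i/R_i).
\]
Then $H(Y\mid Y/R)\le\tau N+\dfrac{5C_1}{L}h+5L^2\delta$.
\end{lemma}

\begin{proof}
Put $\rho_0=1$ and $\rho_{\nu+1}=\rho_\nu/2+2C_1/L$, so that $\rho_\nu\le1$ and $\rho_L\le5C_1/L$. We show by induction on $\nu$ that, for all $Y$ and $R$ with $|J|\ge(\nu+1)2^L$,
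\begin{equation}\label{eq:ind}
H(Y\mid Y/R)\le\tau N+\rho_\nu h+(1+4L\nu)\delta.
\end{equation}
The case $\nu=L$ gives the lemma. Define
\[
e(S)=H(Y_S\mid Y_S/R_S),\qquad g(S)=e(S)+\tau\dim K_S.
\]
The left side of \eqref{eq:ind} is $g(J)$. Since $Y_S$ and $Y/R$ determine $Y/K_S$, we get from \eqref{eq:delta} that
\begin{equation}\label{eq:mono}
g(J)\le e(S)+H(Y\mid Y/K_S)\le g(S)+\delta.
\end{equation}
The average of $g$ over singletons is $\tau N+h$, which proves the case $\nu=0$. Now assume \eqref{eq:ind} for $\nu$, write $\rho=\rho_\nu$, and let $|J|\ge(\nu+2)2^L$. We may assume that $g(J)\ge\tau N$.

\smallskip
\emph{Step 1: choosing a scale.} Choose $j$ uniformly from $\{0,\dots,L-1\}$, and then choose disjoint sets $S,S'\subset J$ of size $2^j$ uniformly. Put
\[
\kappa=g(S)+g(S')-2g(S\cup S')+4\delta.
\]
The sum over $j$ telescopes. By \eqref{eq:mono} and our assumption, $g\ge\tau N-\delta$ on all sets. Thus
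\begin{equation}\label{eq:kappa}
\avg\kappa\le2h/L+6\delta.
\end{equation}
In the next two steps $S$ and $S'$ are fixed.

\smallskip
\emph{Step 2: shrinking $R$.} Let $K=K_S+K_{S'}$, $q=\dim(K/K_S)$ and $q'=\dim(K/K_{S'})$. Extend the map $R_S\cong R/K_S\to R/K$ to a linear map $\pi$ on $\bigoplus_{i\in S}W_i$, and define $\pi'$ likewise for $S'$. Put
\[
\xi=\pi(Y_S),\quad Z=Y_S/R_S,\quad\xi'=\pi'(Y_{S'}),\quad Z'=Y_{S'}/R_{S'}.
\]
The triple $(Z,Z',\xi-\xi')$ is a linear function of $Y_{S\cup S'}$ that vanishes on $R_{S\cup S'}$. Therefore
\[
e(S\cup S')\le H(Y_{S\cup S'}\mid Z,Z',\xi-\xi')\le e(S)+e(S')-H(\xi-\xi'\mid Z,Z').
\]
The pair $(Z,\xi)$ determines $Y_S$ modulo a subspace of dimension $q$. So \eqref{eq:delta} gives $H(\xi\mid Z)\ge e(S)-\sigma q-\delta_S$, and similarly for $S'$. We also have $I(Y_S;Y_{S'})\le\delta$ and
\[
q+q'=\dim K_S+\dim K_{S'}-2\dim K_{S\cup S'}.
\]
Since $\tau=\sigma+1$, the quantity $\eta$ of Lemma~\ref{lem:bsg}, for the pair $Y_S,Y_{S'}$, satisfies $\eta+q+q'\le\kappa$. Let $T\subset R/K$ be given by that lemma, and let $R'$ be its preimage in $R$. Then $R'$ is a function of $Y_{S'}$, it contains $K_S$, and
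\begin{equation}\label{eq:shrink}
H(\xi/T\mid Z,Y_{S'})\le C_1\kappa,\qquad\E\dim R'\le\dim K_S+C_1\kappa.
\end{equation}

\smallskip
\emph{Step 3: induction.} Let $J'=J\setminus S'$, which contains $S$. Given $Y_{S'}$, the variables $Y_{J'}/R_{J'}$ and $\xi/T$ determine $Y_{J'}/R'_{J'}$. Using \eqref{eq:mono}, then \eqref{eq:delta} to condition on $Y_{S'}$, and then \eqref{eq:shrink}, we get
\begin{equation}\label{eq:reduce}
g(J)\le\tau\dim K_{J'}+2\delta+C_1\kappa+H(Y_{J'}\mid Y_{J'}/R'_{J'},\,Y_{S'}).
\end{equation}
For each value of $Y_{S'}$ we apply \eqref{eq:ind} to the conditional law of $Y_{J'}$ and to $R'_{J'}$. Let $\delta'$ be the new value of $\delta$. Then $\E\delta'\le\delta$, because $H(Y_i\mid Y_{S'})\le H(Y_i)$. Put $N'=\avg_{i\in J'}\dim(R'\cap K_i)$. As $K_{J'}\subset K_S\subset R'$, the new value of $N$ is $N'-\dim K_{J'}$. By \eqref{eq:delta}, the new value of $h$ is at most $\tau(\dim R'-N')+\delta'$. So the last term of \eqref{eq:reduce} is at most
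\[
\tau\,\E\big[(1-\rho)N'+\rho\dim R'\big]-\tau\dim K_{J'}+(2+4L\nu)\delta.
\]
With \eqref{eq:shrink} this gives
\[
g(J)\le\tau(1-\rho)\avg_{i\in J'}\dim K_i+\tau\rho\dim K_S+C_1(1+\rho\tau)\kappa+(4+4L\nu)\delta.
\]
Now average over $S$ and $S'$. The first two terms contribute at most $\tau N$, since $K_S\subset K_i$ for $i\in S$. By \eqref{eq:kappa} and $4C_1\tau\le L$, the third contributes at most $\rho_{\nu+1}h+3L\delta$. As $L\ge3$, this proves \eqref{eq:ind} for $\nu+1$.
\end{proof}

The next lemma allows a part of each variable to lie above the cap.

\begin{lemma}\label{lem:diag}
Let $Y$ take values in $W^J$, where $|J|\ge(L+1)2^L$. Let $U_i$ be subspaces of $W$, put $\bar Y_i=Y_i/U_i$, and let $\delta$ be defined as above for $\bar Y=(\bar Y_i)_{i\in J}$. Then
\[
\Psi_\tau(Y/\Delta)\ge\Psi_\tau(Y)-\tau\avg_{i\in J}\dim U_i-\frac{5C_1}L\avg_{i\in J}H(\bar Y_i)-5L^2\delta.
\]
\end{lemma}

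\begin{proof}
Choose $U\supset\Delta$ with $\Psi_\tau(Y/\Delta)=H(Y/U)+\tau(\dim U-\dim W)$. Let $U'=U\cap\bigoplus U_i$, and let $R$ be the image of $U$ in $\bigoplus W/U_i$. Then
\[
\Psi_\tau(Y)\le H(Y/U')+\tau\dim U'\le H(Y/U)+H(\bar Y\mid\bar Y/R)+\tau\dim U'.
\]
Since $U\supset\Delta$ we have $R_i=W/U_i$. So Lemma~\ref{lem:relations} applies to $\bar Y$ with $h=\avg H(\bar Y_i)$ and $N=\dim U-\dim U'-\dim W+\avg\dim U_i$.
\end{proof}

We now average over the cap, setting
\[
\Phi_b(X)=\frac1b\int_0^b\Psi_\tau(X)\,d\tau,\qquad\Phi_b(X;F)=\frac1b\int_0^b\Psi_\tau(X;F)\,d\tau .
\]
These are nondecreasing in $b$. Let $X$ take values in $W^p/\Delta$, and let $F_1,\dots,F_p$ be the images of the summands. Omitting each $F_i$ in turn in Lemma~\ref{lem:psi}(b) gives
\begin{equation}\label{eq:trivial}
\sum_{i=1}^p\Psi_\tau(X;F_i)\le\frac p{p-1}\Psi_\tau(X).
\end{equation}
Our key inequality improves on this at the price of a slightly smaller cap.

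\begin{proposition}\label{prop:key}
There are absolute constants $c_0>0$ and $p_*$ such that for every prime $p\ge p_*$, every $2\le b\le c_0\log p$ and every $X$ in $W^p/\Delta$,
\[
\sum_{i=1}^p\Phi_{b(1-1/p)}(X;F_i)\le\Big(1+\frac{16}{(p-1)b}\Big)\Phi_b(X).
\]
\end{proposition}

\begin{proof}
Put $L=\lfloor\frac14\log_2p\rfloor$, $k=(L+1)2^L$ and $c_0=1/(32C_1)$. For large $p$ we have $4C_1b\le L$ and $b+1+5L^2k\le\frac12\sqrt p$. Write
\[
\psi(\tau)=\avg_i\Psi_\tau(X;F_i),\qquad\Gamma(\tau)=\Psi_\tau(X)-(p-1)\psi(\tau).
\]
By \eqref{eq:trivial}, $\Gamma\ge0$. Fix $2\le\tau\le b$ and put $\sigma=\tau-1$.

We first make the coordinates nearly independent by conditioning, as in correlation rounding \cite{RT}. The differences $X_i-X_o$ of the coordinates of $X$ are well defined. For $S\subset\{1,\dots,p\}$ let $X^S=X/\sum_{i\notin S}F_i$, which records the differences within $S$. Let $\psi_j(\lambda)$ be the average of $\Psi_\lambda(X_i-X_o\mid X^S)$ over all $|S|=j$, $o\in S$ and $i\notin S$. Lemma~\ref{lem:psi}(a) gives $\psi_1\ge\dots\ge\psi_{p-1}=\psi$. Applying Lemma~\ref{lem:psi}(b) along a random chain of sets $S$ gives $\sum_j\psi_j(\sigma)\le\Psi_\sigma(X)$. Hence, with $s=(p+1)/2$,
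\[
\varepsilon:=\psi_s(\sigma)-\psi(\sigma)\le2\Gamma(\sigma)/p.
\]

Choose at random disjoint sets $S,J$ of sizes $s,k$, and an element $o\in S$. Put $Z=X^S$ and $Y_i=X_i-X_o$ for $i\in J$. For each value of $Z$, let $U_i$ be a subspace attaining the minimum in $\Psi_\sigma$ for the conditional law of $Y_i$. We apply Lemma~\ref{lem:diag} to the conditional law of $Y$, and average over $S,J,o$ and $Z$.

The average of $H(\bar Y_i\mid Z)$ is at most $\psi_s(\sigma)\le\psi(\tau)+\varepsilon$. Using $U_i$ as a competitor in $\Psi_{\sigma-1}$ shows that the average of $\dim U_i$ is at most
\[
\psi_s(\sigma)-\psi_s(\sigma-1)\le\psi(\tau-1)-\psi(\tau-2)+\varepsilon.
\]
For any law we have $\Psi_\sigma(Y_i/U_i)\ge\Psi_\sigma(Y_i)-\sigma\dim U_i$. Moreover $Z$ and $Y_{J\setminus\{i\}}$ are functions of $X/F_i$. By the choice of $U_i$ and Lemma~\ref{lem:psi}(a), the average of $\delta_i$ over $Z$ is therefore at most $\Psi_\sigma(Y_i\mid Z)-\Psi_\sigma(X;F_i)$. So the average of $\delta$ is at most $k\varepsilon$.

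Since $X^J=Y/\Delta$, Lemma~\ref{lem:psi} also gives
\[
\Psi_\tau(X)\ge\Psi_\tau(Y/\Delta\mid Z)+\sum_{i\notin J}\Psi_\tau(X;F_i),\qquad
\Psi_\tau(Y\mid Z)\ge\sum_{i\in J}\Psi_\tau(X;F_i).
\]
Combining all this with Lemma~\ref{lem:diag}, we find
\[
\Psi_\tau(X)\ge p\,\psi(\tau)-\tau\big(\psi(\tau-1)-\psi(\tau-2)\big)-\frac{5C_1}L\psi(\tau)-(\tau+1+5L^2k)\varepsilon.
\]
Writing $\psi'$ for the right derivative and using concavity, we conclude that
\[
\Gamma(\tau)+p^{-1/2}\Gamma(\tau-1)\ge\psi(\tau)-\tau\psi'(\tau-2)-\frac5{4b}\psi(b)\qquad(2\le\tau\le b).
\]

We integrate this over $[2,b]$. Let $M=\int_0^b\psi$, so that $\frac12b\psi(b)\le M\le b\psi(b)$. We have $\int_2^b\psi\ge M-2\psi(b)$ and
\[
\int_2^b\tau\psi'(\tau-2)\,d\tau\le\int_0^b(\tau+2)\psi'(\tau)\,d\tau=(b+2)\psi(b)-M.
\]
Thus $(1+p^{-1/2})\int_0^b\Gamma\ge2M-(b+6)\psi(b)$. The right side is at most $b\psi(b)\le\sqrt p\,\psi(b)$, so $\int_0^b\Gamma\ge2M-(b+7)\psi(b)$. In other words,
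\[
b\,\Phi_b(X)\ge(p+1)M-(b+7)\psi(b).
\]
Put $b'=b(1-1/p)$. By concavity $\psi\ge(1-1/p)\psi(b)$ on $[b',b]$, and so
\[
b\sum_i\Phi_{b'}(X;F_i)=\frac{p^2}{p-1}\int_0^{b'}\psi\le\frac{p^2}{p-1}M-b\psi(b)\le(p+1)M-(b-1)\psi(b).
\]
The last two displays give $\sum_i\Phi_{b'}(X;F_i)\le\Phi_b(X)+8\psi(b)/b$. Finally $\psi(b)\le2M/b\le2\Phi_b(X)/(p-1)$ by \eqref{eq:trivial}.
\end{proof}

\section{Rational Distances and Entropy}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
Let $X$ be uniform on the given set. Put $b_j=\beta\prod_{i\le j}(1-1/p_i)^{-1}$ and $b_0=\beta$. By Mertens' theorem we can fix an absolute constant $0<\beta\le\log2$ with $c\log p_j\le b_j\le c_0\log p_j$ for all $j\ge1$. Let
\[
E_j=\sum_V\Phi_{b_j}(X;V),
\]
where $V$ runs over the nodes of level $j$ that contain the direction of some cluster.

Given $X/V$, the variable $X$ lies in a translate of $V$. By Lemma~\ref{lem:nodes}(a) we may apply \eqref{eq:trivial} and Proposition~\ref{prop:key} to its conditional laws. The former gives $E_{j-1}\le\frac32E_j$ for all $j\ge1$. The latter gives
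\[
E_{j-1}\le\Big(1+\frac C{p_j\log p_j}\Big)E_j
\]
once $j$ exceeds an absolute constant. Since $\sum_p1/(p\log p)$ converges, $E_0\le CE_j$ for all $j$. For large $j$, Lemmas~\ref{lem:nodes}(b) and~\ref{lem:psi}(b) give $E_j\le H(X)=\log n$.

A uniform point of a cluster has entropy at least $\log2$ and lies on a $\Q$-line. So it has $\Psi_\tau=\tau$ for $\tau\le\beta$. Hence $E_0$ equals $\beta/(2n)$ times the sum of the sizes of the clusters.
\end{proof}

A cluster of size $s$ contains at most $s-1$ unit distances, so $u_\Q(n)\le Cn\log n$. The rest of Theorem~\ref{thm:unit} is proved in Section~\ref{sec:lower}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:rat}]
Fix $n$. For real $\ell\in[2,n]$ and a nonempty set $A$ of at most $n$ points, let $G$ be the graph formed by the pairs in clusters of size at most $\ell$. Let $D(\ell)$ be the maximum of $e(G)/|A|$ over all such $A$. Theorem~\ref{thm:cluster} gives $D(\ell)\le C\ell\log n=C\ell t\log\ell$, which is the first bound.

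It remains to show that $D(\ell)\le Cf(\ell)$, where $f(\ell)=\ell t\log\log(t+16)$. For $\ell\le64$ this follows from the first bound. For $\ell>64$ we have $f(\ell/8)\le f(\ell)/2$. So by induction it suffices to treat the case $D:=D(\ell)>2D(\ell/8)$. Let $A$ and $G$ attain $D$. Then every $B\subset A$ spans at most $D|B|$ edges of $G$, and at least half of the edges lie in clusters of size greater than $\ell/8$.

Call a point \emph{big} if its degree exceeds $24D$. There are at most $|A|/12$ big points, and they span at most $e(G)/12$ edges. In a cluster with at least three points, at least a third of the pairs have either two big ends or none. So at least $e(G)/12$ edges lie in a cluster of size greater than $\ell/8$ and have no big end. Call these edges \emph{good}.

We borrow the heavy--light decomposition of Sleator and Tarjan \cite{ST}. Let $d_V(x)$ count the edges at $x$ whose direction lies in the node $V$. For each $x$ and each $V$ of positive level, declare one child $F$ that maximizes $d_F(x)$ to be \emph{heavy} at $x$. An edge is \emph{light} at level $j\ge1$ if the node of level $j-1$ containing its direction fails to be heavy at one of its ends. If $F$ is not heavy at $x$ then $d_V(x)\ge2d_F(x)$. So a good edge is light at no more than $\lambda=2\log_2(384D/\ell)$ levels. Put $Q=6\lambda+5$. For an edge $e$ let $w_j(e)=\theta_1(e)\cdots\theta_j(e)$, where
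\[
\theta_j(e)=\begin{cases}1-1/p_j&\text{if }p_j\le Q,\\1-3/p_j&\text{if }p_j>Q\text{ and $e$ is light at level }j,\\1&\text{otherwise.}\end{cases}
\]
By Mertens' theorem, $w_j(e)\ge c/\log Q$ for every good edge and every $j$.

For $B\subset A$ and a subspace $V$, let $\Lambda(B,V)=\sum s\log s$, where $s$ runs over the sizes of the classes of $B$ modulo $V$. This is $|B|\,H(X\mid X/V)$ for $X$ uniform on $B$. Apply Lemma~\ref{lem:psi}(b), with $\tau$ large, to each class. It shows that $\sum_i\Lambda(B,F_i)\le\Lambda(B,V)\le|B|\log|B|$ for independent subspaces $F_i\subset V$. We claim that for every $B\subset A$ and every node $V$ of level $j$,
\begin{equation}\label{eq:weights}
\sum_ew_j(e)\le\frac\ell{\log\ell}\,\Lambda(B,V),
\end{equation}
where $e$ runs over the edges inside $B$ with direction in $V$.

For $j=0$ the weights are $1$, and the claim holds because $\binom s2\le\frac\ell{\log\ell}s\log s$ for $s\le\ell$. For $j\ge1$ choose a child $F$ of $V$ uniformly at random. If $p_j\le Q$, keep the edges with direction outside $F$. If $p_j>Q$, let $B'$ be the set of points of $B$ at which $F$ is heavy. Keep the edges inside $B'$ with direction in $F$, and the edges inside $B\setminus B'$ with direction outside $F$. In this second case an edge that is not light is always kept, and a light edge is lost for at most three choices of $F$. So in both cases $e$ is kept with probability at least $\theta_j(e)$. Now use induction, Lemma~\ref{lem:nodes}(a), and the inequality $\Lambda(B',V)+\Lambda(B\setminus B',V)\le\Lambda(B,V)$. They show that the total $w_{j-1}$-weight of the kept edges is at most the right side of \eqref{eq:weights}. Taking expectations proves the claim.

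Take $B=A$ and $j$ large, and sum \eqref{eq:weights} over $V$ using Lemma~\ref{lem:nodes}(b). The good edges alone give $D|A|/\log Q\le C|A|\ell t$. Thus $D/\ell\le Ct\log\log(D/\ell+16)$, which implies $D\le Cf(\ell)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sidon}]
After discarding at most half of the roots, we may assume that $\zeta_1,\dots,\zeta_k$ have distinct directions. Let $A$ be their set of subset sums. Every point of $A$ lies in a cluster in each of the $k$ directions, so Theorem~\ref{thm:cluster} gives $|A|\ge e^{k/C}$.

We use the standard monomial argument. Order the vectors $\nu\in\mathbb Z_{\ge0}^k$ by $\sum\nu_i$ and then lexicographically. Call $\nu$ \emph{standard} if it is the least vector with its value of $\sum\nu_i\zeta_i$. A vector lying coordinatewise below a standard vector is standard. So the roots in the support of a standard vector have distinct subset sums. There are at least $|A|$ standard vectors with $\sum\nu_i\le k$. At most $\sum_{j\le\varepsilon k}\binom kj^2\le(e/\varepsilon)^{2\varepsilon k}$ of them have support of size at most $\varepsilon k$. This is less than $e^{k/C}$ for a small absolute constant $\varepsilon$.
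\end{proof}

\section{Lower Bounds}\label{sec:lower}

The first two constructions use sums of rotated sets, as in \cite{EP} and \cite{SSZ}.

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
Let $\gamma=\sup_{a\ge2}u_\Q(a)/(a\log a)$. We have shown that $\gamma$ is finite, and an equilateral triangle gives $\gamma\ge1/\log3$. Let $A$ have $a$ points and attain $u_\Q(a)$. Choose roots of unity $\zeta_i$ one at a time, avoiding finitely many values, so that $\zeta_1A+\dots+\zeta_kA$ has $a^k$ points. This set has at least $ka^{k-1}u_\Q(a)$ unit distances with rational angle. Taking $k=\lfloor\log_a(n/\log n)\rfloor$ and $\lfloor n/a^k\rfloor$ disjoint translates, we get $\liminf u_\Q(n)/(n\log n)\ge u_\Q(a)/(a\log a)$. So the limit exists and equals $\gamma$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:rat}]
Suppose $A$ has at most $\ell$ points on a line, and let $q\le\ell$. For all but finitely many roots of unity $\zeta$, the sets $A,A+\zeta,\dots,A+(q-1)\zeta$ are disjoint, and no line through two points of one of them meets another. Their union then has at most $\ell$ points on a line. Starting from one point, do this $k=\lfloor t\rfloor$ times with $q=\ell$ and once with $q=\lfloor n/\ell^k\rfloor$. We get between $n/2$ and $n$ points, each in at least $k(\ell-1)$ of the pairs being counted. Adding points in general position gives $r(n,\ell)\ge n\ell t/16$.
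\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extra}]
Let $m=m_j$ with $j$ large, and write $\K^{(p)}=\Q(\mu_{m/p})$ for primes $p\mid m$. Factor each $\zeta\in\mu_m$ as $\prod_p\zeta_p$ with $\zeta_p\in\mu_p$. Consider complex vectors indexed by the pairs $(p,\omega)$ with $p\mid m$ and $\omega\in\mu_p$. Let $v_\zeta$ have the entry $\zeta$ in the positions $(p,\zeta_p)$ and $0$ elsewhere. Let $\mathcal V$ be the $\Q$-span of the $v_\zeta$.

For $v\in\mathcal V$ we have $v_{p,\omega}\in\omega\K^{(p)}$, and the sum $s(v)=\sum_\omega v_{p,\omega}\in\K_j$ does not depend on $p$. If $s(v)=0$ then $v_{p,\omega}/\omega$ does not depend on $\omega$. Hence, by Mertens' estimates,
\[
d:=\dim\mathcal V\le\phi(m)+\sum_{p\mid m}\phi(m/p)\le Cm\,\frac{\log\log p_j}{\log p_j}.
\]
Suppose that $v\ne0$ has all its entries on a line $\mathbb R\theta$. If $v_{p,\omega}\ne0$ then $\theta/\bar\theta\in\omega^2\K^{(p)}$, and this determines $\omega$. So $s(v)\neq0$, and for each $p$ there is exactly one nonzero entry $v_{p,\omega_p}=s(v)$. With $\zeta=\prod\omega_p$ we get $s(v)/\zeta\in\bigcap_p\K^{(p)}=\Q$. Thus $v\in\Q v_\zeta$, where $\zeta$ is the only element of $\mu_m$ on $\mathbb R\theta$.

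Let $\xi=\sum f_\zeta v_\zeta$, where the $f_\zeta$ are independent and uniform on $\{1,\dots,M\}$. Then $H(\xi)\le d\log M+O_m(1)$ and $H(\xi\mid\xi/\Q v_\zeta)\ge\log M$. Following Chan and Yeung \cite{CY}, we turn $\xi$ into a homogeneous set. Let $k$ be a large multiple of $M^m$, and let $A\subset\mathcal V^k$ consist of the sequences whose empirical distribution is the law of $\xi$. The symmetric group is transitive on $A$, so the classes of $A$ modulo $(\Q v_\zeta)^k$ all have the same size $\ell$. This size does not depend on $\zeta$, since the maps $v_\zeta\mapsto v_{\zeta'\zeta}$ extend to automorphisms of $\mathcal V$ preserving the law of $\xi$. Put $n=|A|$. By Stirling's formula, $(\log n)/k\to H(\xi)$ and $(\log\ell)/k\to H(\xi\mid\xi/\Q v_\zeta)$ as $k\to\infty$. Taking first $M$ and then $k$ large, we get $t\le d+1$ and $\ell\ge M^m$.

Regard the elements of $\mathcal V^k$ as linear forms with complex coefficients, and evaluate them at a rational point that avoids finitely many hypersurfaces. This embeds $A$ in $\mathbb C$ so that three points, with differences $P$ and $P'$, are collinear only if $P\bar P'=\bar PP'$ as polynomials. Consider the points on a line, and fix two of them with difference $P$. If $\bar P$ is a multiple of $P$, then the coefficients of all the differences lie on a single line $\mathbb R\theta$. The points then belong to one class, so there are at most $\ell$ of them. Otherwise unique factorization shows that all the differences are multiples of $P$. The points are then distinguished by one of the $k$ coordinates, so there are at most $M^m\le\ell$ of them.

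Two points of a class modulo $(\Q v_\zeta)^k$ have images differing by an element of $\Q\zeta$. Therefore
\[
\frac{r(n,\ell)}{n\ell t}\ge\frac{m(\ell-1)}{2\ell(d+1)}\ge\frac{c\log p_j}{\log\log p_j}.
\]
This is unbounded, so $t\to\infty$ as $j\to\infty$ by Theorem~\ref{thm:rat}. Since $t\le m+1\le e^{Cp_j}$, the right side is at least $c\log\log t/\log\log\log t$.
\end{proof}

\end{document}
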